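\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title[Birth of giant surfaces]{The birth of giant surfaces in high-dimensional random Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic topology, persistent homology, homological percolation, Vietoris--Rips complex, high dimension}

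\begin{abstract}
We locate the birth times of the giant $2$-cycles in the Vietoris--Rips filtration of a Poisson process on a large flat torus of high dimension $d$. By a theorem of Penrose, giant loops appear when the mean degree of the underlying graph is $1+o(1)$. We prove that giant surfaces appear when the mean degree is $(4/3)^{d/2}$, up to a factor polynomial in $d$. Equivalently, the critical scale is $2/\sqrt3+O(\log d/d)$ times the critical scale for percolation. Below this window the complex has no giant cycle of degree two or more, for any coefficients. Above it, every coordinate $2$-torus lifts to the complex up to homotopy. The thresholds for homology and for homotopy therefore agree up to a polylogarithm of the mean degree, whereas in Erd\H{o}s--R\'enyi clique complexes they are separated by a power of it.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scale at which persistent homology first detects the shape of a sampled space. Suppose that a large random sample is drawn from a torus, and that a simplicial complex is grown on it by increasing a scale parameter. The persistence diagram then contains two kinds of points. Almost all of them come from small cycles and are regarded as noise. A few come from \emph{giant cycles}, which wrap around the torus and carry the signal. The death time of a giant cycle is dictated by the size of the torus. Its birth time is the threshold of a percolation problem.

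The limit theory of the noise is well developed. In the sparse regime, where the mean degree tends to zero, Owada \cite{owada} proved limit theorems for the \v{C}ech persistence diagram with explicit limits. There, only components with the least possible number of points contribute, and giant cycles are absent. In the thermodynamic regime, where the mean degree is constant, the diagram obeys a law of large numbers \cite{HST}, but the limit is no longer explicit.

Much less is known about the signal. Bobrowski and Skraba \cite{BS22} showed that, for the union of balls on a flat $d$-torus, giant cycles of every degree $1\le k\le d-1$ are born in the thermodynamic regime. For $k=1$ the birth time is the threshold of continuum percolation, and Gorski \cite{gorski} extended this fact to compact manifolds. Although that threshold has no known formula, Penrose \cite{penrose} proved that the critical mean degree tends to $1$ as $d\to\infty$. At the opposite end, $k=d-1$ is tied to percolation of the vacant set, whose behavior in high dimensions is studied in \cite{CM}. For the degrees in between, exact thresholds have been obtained from duality in plaquette and Voronoi models \cite{DKS,SS}, and a sharp transition for the related notion of infinite tubes is proved in \cite{KBS}. For geometric complexes, simulations suggest that the thresholds lie near the zeros of the expected Euler characteristic \cite{BS20}. Limit theorems for sparse geometric graphs in growing dimension can be found in \cite{BHRW}. We know of no published counterpart of Penrose's theorem for a degree $2\le k\le d-2$.

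Here we give such a counterpart for $k=2$ and the Vietoris--Rips complex. Normalize the intensity so that the mean degree at scale $t$ equals $t^d$. Giant loops are then born at $t=1+o(1)$. We prove that all giant $2$-cycles are born at
\begin{equation}\label{e:intro}
t=\frac{2}{\sqrt3}+O\Big(\frac{\log d}{d}\Big).
\end{equation}
The constant has a simple meaning. The common neighbors of two points at distance $t$ lie in a lens of radius $\sqrt3\,t/2$. Up to polynomial factors, an edge therefore belongs to $(\sqrt3\,t/2)^d$ triangles, and \eqref{e:intro} is the scale at which triangles begin to outnumber edges. This agrees with the counting heuristic of \cite{BS20}. Counting alone proves neither bound, however. Below \eqref{e:intro}, short edges still lie in exponentially many triangles. Above it, a surplus of triangles produces cycles, but it does not force any of them to wrap around the torus.

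Theorem \ref{t:below} gives the lower bound. We cut the complex along a hypersurface that avoids all short edges. A giant surface would have to meet the cut in a long strip of triangles, which we call a ladder. The obstacle to a first moment bound is that a ladder may return to vertices it has already used. Such a return costs nothing, and it may lead to a short edge, from which the ladder has exponentially many continuations. Our main tool is a deterministic inequality, Lemma \ref{l:ladder}. It shows that, along a suitably chosen shortest ladder, the constraints created by a return always offset this advantage.

Theorem \ref{t:above} gives the upper bound in a homotopical form: the complex contains a continuous image of a $2$-torus in each coordinate direction. This contrasts with the clique complex of the random graph $G(n,p)$. Its first rational homology vanishes near $p=n^{-1/2}$ \cite{kahle14}, where triangles overtake edges, but its fundamental group survives until about $p=n^{-1/3}$ \cite{babson,CFH,kahle09}. Random $2$-complexes have a similar gap \cite{BHK}. No gap of this size occurs for giant surfaces in the geometric model. The reason is that a loop need not be contracted where it stands. It can be carried, one vertex at a time, to a rare place where the sample is dense, and contracted there.

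Several ingredients of the upper bound have precedents. Moving a loop through connected vertex links is a device from \cite{kahle09}. Links of random geometric complexes on spheres were analyzed in \cite{LMSY}. The use of rare seeds is familiar from bootstrap percolation \cite{AL} and from spatially coupled codes \cite{KRU}. We avoid defective regions with the construction of Lipschitz percolation \cite{DDGHS}.

Section \ref{sec:setup} defines giant cycles and their birth times. Section \ref{sec:main} states the results, and Section \ref{sec:proof} proves them. Two technical lemmas are placed in the Appendix.

We close the Introduction with the limits of the results. The critical mean degree is determined up to a polynomial factor, and not up to $1+o(1)$ as in Penrose's theorem. We do not find the thresholds in degrees $k\ge3$. For the \v{C}ech complex we obtain two bounds that do not match (Remark \ref{r:cech}).

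\section{Setup}\label{sec:setup}

Let $\omega_d$ be the volume of the unit ball in $\R^d$, and let $\T_L=\R^d/L\Z^d$. We write $\|x-y\|$ for the distance in $\R^d$ or in $\T_L$. Let $\PP_L$ be a Poisson process on $\T_L$ with intensity $1/\omega_d$. A ball of radius $t$ then contains $t^d$ points on average.

\begin{definition}
The Vietoris--Rips complex $\VR(t)$ is the simplicial complex whose simplices are the subsets of $\PP_L$ of diameter at most $t$.
\end{definition}

For $t<L/10$, each simplex lifts isometrically to $\R^d$. Extending the inclusion of the vertices affinely gives a continuous map
$$
\iota:\VR(t)\to\T_L .
$$
Following \cite{BS22}, we call a $k$-cycle with coefficients in an abelian group $G$ \emph{giant} if it has a nonzero image under
$$
\iota_*:H_k(\VR(t);G)\to H_k(\T_L;G)\cong G^{\binom dk}.
$$
The image of $\iota_*$ increases with $t$. For $k=2$ and $G\neq0$, set
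$$
b_L^-=\inf\{t:\iota_*\neq0\},\qquad b_L^+=\inf\{t:\iota_*\text{ is surjective}\}.
$$
When $G$ is a field, these are the first and the last of the birth times of the $\binom d2$ classes of the torus in the second persistent homology.

Throughout, $d$ is large but fixed, and $L\to\infty$. An event holds \emph{with high probability} if its probability tends to one as $L\to\infty$. The constants in the notation $O(\cdot)$ are absolute. We put
$$
t_*=2/\sqrt3 .
$$
We use the multivariate Mecke formula for Poisson processes as stated in Chapter 4 of \cite{LP}.

\section{Main results}\label{sec:main}

In the statements below, $d_0$ is an absolute constant.

\subsection{Below the threshold}

Between the scales $1$ and $t_*$, the graph percolates and has exponentially large degrees. Even so, the complex detects nothing of the torus beyond its loops.

\begin{theorem}\label{t:below}
Let $d\ge d_0$ and $t\le t_*(1-10\log d/d)$. With high probability, the map
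$$
\iota_*:H_k(\VR(t);G)\to H_k(\T_L;G)
$$
is zero for every $k\ge2$ and every abelian group $G$.
\end{theorem}

\subsection{Above the threshold}

For $1\le i<j\le d$, let $\kappa_{ij}:\R^2/L\Z^2\to\T_L$ be the embedding along the $i$th and $j$th coordinates.

\begin{theorem}\label{t:above}
Let $d\ge d_0$ and $t\ge t_*(1+30\log d/d)$. With high probability, for all $i<j$ there is a continuous map $g_{ij}:\R^2/L\Z^2\to\VR(t)$ such that $\iota\circ g_{ij}$ is homotopic to $\kappa_{ij}$. In particular, $\iota_*:H_2(\VR(t);G)\to H_2(\T_L;G)$ is surjective for every abelian group $G$.
\end{theorem}

Together, the two theorems locate the birth times.

\begin{corollary}\label{c:birth}
Let $d\ge d_0$. With high probability, for every $G\ne0$,
$$
\frac2{\sqrt3}\Big(1-\frac{10\log d}d\Big)\le b_L^-\le b_L^+\le\frac2{\sqrt3}\Big(1+\frac{30\log d}d\Big).
$$
Hence every giant $2$-cycle class of $\T_L$ is born at a mean degree between $d^{-11}(4/3)^{d/2}$ and $d^{30}(4/3)^{d/2}$.
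\end{corollary}

\begin{remark}\label{r:cech}
Let $\check C(t)$ be the \v{C}ech complex of the balls of radius $t/2$. Then $\check C(t)\subset\VR(t)$. By Jung's theorem, the $2$-skeleton of $\VR(t)$ lies in $\check C(t_*t)$. So the \v{C}ech complex has no giant $2$-cycle below $2/\sqrt3-O(\log d/d)$, and all coordinate $2$-tori lift to it above $4/3+O(\log d/d)$. Our lower bound does not reach $4/3$, since the proof uses the fact that three mutually adjacent points always span a triangle.
\end{remark}

\section{Proof}\label{sec:proof}

We begin with the geometric lemma behind Theorem \ref{t:below}. Let $V\subset\R^d$ be a finite set whose points are given one of two colors, in such a way that
\begin{equation}\label{e:sep}
\text{points of different colors are at distance at least }1.
\end{equation}
Call $x,y\in V$ \emph{adjacent}, written $x\sim y$, if $0<\|x-y\|\le t_*$. A \emph{rung} is an adjacent pair of points of different colors. Two rungs are \emph{consecutive} if their union consists of three mutually adjacent points. A \emph{ladder} is a sequence of rungs $e_0,\dots,e_m$ in which $e_{j-1}$ and $e_j$ are consecutive for all $j$.

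\begin{lemma}\label{l:ladder}
Let $n\ge3$. Suppose that a ladder starts at the rung $\{v_1,v_2\}$ and contains a point at distance more than $nt_*$ from $v_1$. Then there are points $v_3,\dots,v_n\in V$, with $v_1,\dots,v_n$ distinct, and sets $A_i\subset\{v_1,\dots,v_{i-1}\}$, each consisting of two or three points adjacent to $v_i$, such that
$$
\prod_{i=3}^n\dist(v_i,\aff A_i)^2\le\frac{13}{12}.
$$
\end{lemma}

\begin{proof}
Write $H(v,A)=\dist(v,\aff A)^2$. For a rung $e=\{x,y\}$, put
$$
\varphi(e)=\frac43-\frac{\|x-y\|^2}4\in\Big[1,\frac{13}{12}\Big].
$$

\emph{Step 1: three estimates.} For $A=\{x_1,\dots,x_l\}$ and weights $\pi_i\ge0$ that sum to one,
\begin{equation}\label{e:var}
H(v,A)\le\Big\|v-\sum_i\pi_ix_i\Big\|^2=\sum_i\pi_i\|v-x_i\|^2-\sum_{i<j}\pi_i\pi_j\|x_i-x_j\|^2 .
\end{equation}

(a) \emph{If $\{v,q\}$ is a rung, $v\sim p$ and $\|p-q\|\ge1$, then}
$$
H(v,\{p,q\})\,\varphi(\{v,q\})\le P:=\max\Big\{1,\frac43-\frac{\|p-q\|^2}4\Big\}.
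$$
Indeed, let $y=4/3-\|v-q\|^2\ge0$. Equal weights in \eqref{e:var} give $H\le P-y/2$, while $\varphi(\{v,q\})=1+y/4$. The product is at most $P-y/2+Py/4$, and $P\le2$.

(b) \emph{If $\{p,q\}$ is a rung, $\|x-p\|>t_*$, $\|x-q\|\ge1$, and $v$ is adjacent to $p$, $q$ and $x$, then}
$$
\frac{13}{12}\,H(v,\{p,q,x\})\le\varphi(\{p,q\}).
$$
To see this, let $y=4/3-\|p-q\|^2\ge0$, and give $p,q,x$ the weights $5/13,4/13,4/13$. Then
$$
H\le\frac43-\frac{20}{169}\Big(\frac83-y\Big)-\frac{16}{169}=\frac{12}{13}+\frac{20}{169}\,y .
$$
Thus $\frac{13}{12}H\le1+\frac5{39}y\le1+\frac y4=\varphi(\{p,q\})$.

(c) \emph{If $\|p-q\|>t_*$ and $u$ is adjacent to $p$ and $q$, then $H(u,\{p,q\})\le1$. If moreover $v$ is adjacent to $u$, $p$ and $q$, then}
$$
H(u,\{p,q\})\,H(v,\{u,p,q\})\le\frac89 .
$$
Let $s$ be the squared distance from $u$ to the midpoint of $p$ and $q$. By \eqref{e:var}, $H(u,\{p,q\})\le s\le1$. The three squared distances among $u,p,q$ sum to $2s+\frac32\|p-q\|^2\ge2s+2$. Equal weights therefore give $H(v,\{u,p,q\})\le(10-2s)/9$. Finally, $s(10-2s)\le8$ for $s\le1$.

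\smallskip
\emph{Step 2: the choice of a ladder.} Fix a rung that can be reached from $e_0=\{v_1,v_2\}$ and contains a point at distance more than $nt_*$ from $v_1$. Consider the shortest ladders from $e_0$ to this rung. Among them, choose one that maximizes the sum, over its points, of the index of the first rung containing the point. List its points as $v_1,v_2,v_3,\dots$ in order of first appearance. Each is adjacent to an earlier one, so there are at least $n+1$ of them. For $i\ge3$, the \emph{base} $f_i$ of $v_i$ is the rung that precedes the first appearance of $v_i$.

Fix $3\le i\le n$, write $v=v_i$, and call $v_1,\dots,v_{i-1}$ \emph{old}. Let $v$ first appear in $e_j$, so that
$$
f_i=e_{j-1}=\{a,w\},\qquad e_j=\{v,w\},
$$
with $a$ and $w$ old and adjacent to $v$. The ladder continues at least until $v_{i+1}$ appears. We follow it for at most two more steps, and assign to $v$ one of three types: \emph{plain}, \emph{wide} or \emph{square}.

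\emph{Case 1: $e_{j+1}$ contains $v_{i+1}$.} Then $f_{i+1}=\{v,w\}$. We call $v$ plain and set $A_i=\{a,w\}$.

\emph{Case 2: $e_{j+1}=\{b,w\}$ with $b$ old.} If $b=a$ or $b\sim a$, the ladder could be shortened. So $\|a-b\|>t_*$, and $\|b-w\|\ge1$ by \eqref{e:sep}. We call $v$ wide and set $A_i=\{a,w,b\}$.

In all other cases, $e_{j+1}=\{v,w'\}$ with $w'$ old and $w'\sim w$. We claim that then
\begin{equation}\label{e:far}
\|a-w'\|>t_* .
\end{equation}
Otherwise $\{a,w'\}$ is a rung, consecutive to both $e_{j-1}$ and $e_{j+1}$. Putting it in place of $e_j$ gives a ladder of the same length with the same points. In this ladder $v$ first appears one step later, and no other first appearance changes. This contradicts our choice.

\emph{Case 3: $e_{j+2}$ contains $v_{i+1}$.} Then $f_{i+1}=\{v,w'\}$. We call $v$ plain and set $A_i=\{a,w'\}$.

\emph{Case 4: $e_{j+2}=\{v,w''\}$ with $w''$ old.} As in Case 2, $\|w-w''\|>t_*$, and $\|a-w''\|\ge1$ by \eqref{e:sep}. We call $v$ wide and set $A_i=\{a,w,w''\}$.

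\emph{Case 5: $e_{j+2}=\{b,w'\}$ with $b$ old.} Here $b\sim v$, and $b\ne a$ by \eqref{e:far}. Also $\|b-w\|\ge1$ by \eqref{e:sep}. If $\|a-b\|>t_*$, we call $v$ wide and set $A_i=\{a,w,b\}$. If instead $a\sim b$, then
\begin{equation}\label{e:far2}
\|b-w\|>t_* ,
\end{equation}
for otherwise $\{a,w\},\{b,w\},\{b,w'\}$ would be a shortcut. In this last situation we call $v$ square and set $A_i=\{a,w'\}$.

\smallskip
\emph{Step 3: telescoping.} Put $\Phi_3=13/12$. Put $\Phi_{i+1}=\varphi(f_{i+1})$ if $v_i$ is plain, and $\Phi_{i+1}=13/12$ otherwise. Then $\Phi_i\ge\varphi(f_i)\ge1$ for all $i$. We claim that
\begin{equation}\label{e:single}
H(v_i,A_i)\,\Phi_{i+1}\le\Phi_i ,
\end{equation}
except possibly when $v_i$ is square, $i\ge4$, and $v_{i-1}$ is plain. For a plain point this is (a), and for a wide point it is (b). For a square point outside the exception, we have $\Phi_i=\Phi_{i+1}=13/12$, and $H(v_i,A_i)\le1$ by \eqref{e:far} and (c).

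Now suppose that $v=v_i$ is square and $u=v_{i-1}$ is plain. Then $u$ belongs to $f_i=\{a,w\}$. If $u=a$, let $\{p,q\}=\{w,b\}$. If $u=w$, let $\{p,q\}=\{a,w'\}$. In both cases $p$ and $q$ lie in $\{v_1,\dots,v_{i-2}\}$ and are adjacent to both $u$ and $v$. Moreover $\|p-q\|>t_*$, by \eqref{e:far2} or \eqref{e:far}. We redefine $A_{i-1}=\{p,q\}$ and $A_i=\{u,p,q\}$. By (c),
\begin{equation}\label{e:pair}
H(v_{i-1},A_{i-1})\,H(v_i,A_i)\,\Phi_{i+1}\le\frac89\cdot\frac{13}{12}<1\le\Phi_{i-1}.
\end{equation}
These exceptional pairs are disjoint. Multiply \eqref{e:pair} over the pairs and \eqref{e:single} over the remaining indices. The result is $\prod_{i=3}^nH(v_i,A_i)\le\Phi_3/\Phi_{n+1}\le13/12$.
\end{proof}

\subsection{Proof of Theorem \ref{t:below}}

The complexes are nested, so we may assume that
$$
t=ut_*,\qquad u=1-10\log d/d .
$$
Note that $u^d\le d^{-10}$. Set $n=d^2$.

\smallskip
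\emph{Step 1: thin chains are rare.} A \emph{thin chain} is a sequence of distinct points $v_1,\dots,v_n$ of $\PP_L$ with the following properties. First, $\|v_1-v_2\|\le t$. Second, for $3\le i\le n$ there is a set $A_i\subset\{v_1,\dots,v_{i-1}\}$ of two or three points, all within distance $t$ of $v_i$, such that
\begin{equation}\label{e:thin}
\prod_{i=3}^n\dist(v_i,\aff A_i)\le2u^{n-2}.
\end{equation}
Affine hulls are taken in a local lift to $\R^d$. Divide $\T_L$ into equal cubes with side in $[1/2,1]$. For such a cube $Q$, let $E_Q$ be the event that there is a thin chain with $v_1\in Q$. This event depends only on the points within distance $nt$ of $Q$.

The affine hull of a set $A$ of at most three points lies in a $2$-plane. For $a\in A$, we integrate separately along this plane and orthogonally to it. Since $\omega_{d-2}/\omega_d=d/(2\pi)$ and $t^3<2$, we obtain
$$
\frac1{\omega_d}\int_{\|y-a\|\le t}\dist(y,\aff A)^{-(d-3)}\,dy\le\frac{\pi t^2\,(d-2)\,\omega_{d-2}\,t}{\omega_d}\le d^2 .
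$$
The indicator of \eqref{e:thin} is at most $(2u^{n-2})^{d-3}\prod_i\dist(v_i,\aff A_i)^{-(d-3)}$. There are at most $n^3=d^6$ choices for each $A_i$. We apply the Mecke formula and integrate out $v_n,v_{n-1},\dots,v_1$ in this order. Using $1/\omega_d\le d^d$, we get for large $d$
\begin{equation}\label{e:EQ}
\P(E_Q)\le\frac{t^d}{\omega_d}\,2^{d-3}\big(d^8u^{d-3}\big)^{n-2}\le(4d)^d\,d^{-3(n-2)/2}\le d^{-d^2}.
\end{equation}

Call a point of $\PP_L$ \emph{marked} if it starts a thin chain. We claim that, with high probability,
\begin{equation}\label{e:nopath}
\text{every path of marked vertices in }\VR(t)\text{ has diameter at most }\log^2L .
\end{equation}
Suppose that such a path has endpoints more than $\log^2L$ apart. Let $x_0$ be its first vertex. Given $x_j$, let $x_{j+1}$ be the vertex that follows the last vertex of the path within distance $5n$ of $x_j$. This yields at least $m=\lfloor\log^2L/(7n)\rfloor$ marked points, at mutual distances greater than $5n$, with successive ones at distance at most $6n$. The events $E_Q$ for the cubes containing these points are independent. Each cube can be followed by at most $(30n)^d$ others. By \eqref{e:EQ}, the probability in question is at most
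$$
(2L)^d\big((30d^2)^d\,d^{-d^2}\big)^m\le(2L)^de^{-m},
$$
which tends to zero. This proves \eqref{e:nopath}.

\smallskip
\emph{Step 2: a cut with no short edges.} Join two points of $\PP_L$ if their distance is at most $u$, and call the resulting components \emph{clusters}. The expected number of self-avoiding paths with $m$ edges in this graph is at most $L^d\omega_d^{-1}u^{dm}$. So, with high probability, all clusters have diameter at most $\log^2L$. We assume this and \eqref{e:nopath} from now on. Choose one point in each cluster, and let $\rho(x)$ be the point chosen in the cluster of $x$.

For $x,y\in\T_L$ with $\|x-y\|<L/4$, let $\chi_i(x,y)$ be the signed number of crossings of the hypersurface $\{x_i=0\}$ by the shortest segment from $x$ to $y$. Restricted to the edges of $\VR(t)$, the function $\chi_i$ is an integer $1$-cocycle. It represents the pullback under $\iota$ of the $i$th standard generator of $H^1(\T_L;\Z)$. Define
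$$
\alpha(x,y)=\chi_1\big(\rho(x),\rho(y)\big)=\chi_1\big(\rho(x),x\big)+\chi_1(x,y)+\chi_1\big(y,\rho(y)\big).
$$
Then $\alpha$ is a cocycle cohomologous to $\chi_1$, with values in $\{0,\pm1\}$. Call an edge \emph{cut} if $\alpha$ is nonzero on it. Every triangle has either no cut edge or exactly two. Partition the cut edges into \emph{classes}, by the equivalence relation generated by lying in a common triangle.

If $x$ is an endpoint of a cut edge, then $\rho(x)$ lies within distance $3\log^2L$ of $\{x_1=0\}$. We color $x$ according to the side on which $\rho(x)$ lies. The endpoints of a cut edge receive different colors. Points of different colors lie in different clusters, so their distance exceeds $u$.

We claim that every class $\CC$ has diameter at most $\log^2L$. Suppose not, and let $x$ be any vertex of $\CC$. For large $L$, some vertex of $\CC$ is farther than $nt$ from $x$. Start at an edge of $\CC$ that contains $x$, and pass through triangles from one cut edge to the next, stopping when such a vertex is first met. The points visited lie in a ball of radius $(n+1)t$, which we lift to $\R^d$. After dilation by $1/u$, they satisfy \eqref{e:sep}, and the edges visited form a ladder. Lemma \ref{l:ladder} now provides a thin chain with $v_1=x$. Hence all vertices of $\CC$ are marked. As the edges of $\CC$ form a connected graph, this contradicts \eqref{e:nopath}.

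\smallskip
\emph{Step 3: cup products vanish.} For a class $\CC$, let $\alpha_\CC$ equal $\alpha$ on $\CC$ and zero elsewhere. Each $\alpha_\CC$ is a cocycle, and $\alpha=\sum_\CC\alpha_\CC$. Fix a vertex $x_\CC$ of $\CC$. Let $g(x)=\chi_2(x_\CC,x)$ for vertices $x$ within distance $t$ of a vertex of $\CC$, and let $g(x)=0$ for all other vertices. Since $\CC$ has small diameter, the cocycle $\chi_2-\delta g$ vanishes on every edge of every triangle that contains an edge of $\CC$. Therefore $\alpha_\CC\smile(\chi_2-\delta g)$ is the zero cochain. Summing over the classes, we obtain
$$
[\chi_1]\smile[\chi_2]=\sum_\CC[\alpha_\CC]\smile[\chi_2]=0\quad\text{in }H^2(\VR(t);\Z).
$$
By symmetry, with high probability the same holds for every pair of distinct coordinates. The ring $H^*(\T_L;\Z)$ is an exterior algebra on its degree one generators, so $\iota^*$ vanishes on $H^k(\T_L;\Z)$ for all $k\ge2$. Finally, an element of $H_k(\T_L;G)$ that pairs to zero with every integer cohomology class is zero. Hence $\iota_*=0$. \qed

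\subsection{Proof of Theorem \ref{t:above}}

We may assume that $t=t_*(1+30\log d/d)$. By symmetry, it is enough to construct $g_{12}$. Split $\PP_L$ into two independent Poisson processes $\PP'$ and $\PP''$ of equal intensity. The first will be used to move loops, and the second to contract them.

\smallskip
\emph{Step 1: a subgraph with nearly equal edges.} Set
$$
\eta=d^{-3},\qquad c=1-\frac1d,\qquad c'=\frac c{1+c},\qquad R^2=\frac{(d-1)t^2}2 .
$$
Write points of $\T_L$ as $x=(\xi,y)$, where $\xi$ consists of the first three coordinates. Let $M=\lceil dL/2\rceil$, and divide the $3$-torus of the variable $\xi$ into equal cubes $Q_z$, indexed by \emph{sites} $z\in(\Z/M\Z)^3$. Their side lies in $[1/d,2/d]$. Define
$$
V_z=\PP'\cap\big(Q_z\times\{y\in\R^{d-3}:R\le\|y\|\le R+\eta\}\big),\qquad V_z^*=\bigcup_{|z'-z|_\infty\le1}V_{z'} .
$$
For a point $x=(\xi,y)$ in one of these sets, let $\theta(x)=y/\|y\|$. We say that $x$ and $x'$ are \emph{linked} if
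$$
|\langle\theta(x),\theta(x')\rangle-c|\le\eta .
$$
Linked points of $V_z^*$ span an edge of $\VR(t)$, because for large $d$
$$
\|x-x'\|^2\le\frac{108}{d^2}+\eta^2+2(R+\eta)^2\Big(\frac1d+\eta\Big)=t^2\Big(1-\frac1d\Big)+O(d^{-2})\le t^2 .
$$

The directions $\theta(x)$, $x\in V_z$, form a uniform Poisson process on $\Sph^{d-4}$. Let $N$ be its mean number of points. For large $d$ we have $N\le e^{d^2}$. Since $\omega_{d-3}\ge\omega_d$ and $R^2\le d$, we also have
$$
N\ge\frac{\omega_{d-3}}{2\omega_d}\,d^{-3}(d-3)\,\eta R^{d-4}\ge d^{-8}R^d .
$$
Let $p$ be the probability that a coordinate of a uniform point of $\Sph^{d-4}$ lies within $\eta/10$ of $c$. Let $p'$ be the probability that a coordinate of a uniform point of $\Sph^{d-5}$ lies within $\eta/10$ of $c'$. On $\Sph^{m-1}$ with $m\ge3$, a coordinate has density at least $\frac12(1-a^2)^{(m-3)/2}$ at $a$. It follows that, for large $d$,
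$$
p\ge d^{-4}(1-c^2)^{d/2},\qquad p'\ge d^{-4}(1-c'^2)^{d/2}.
$$
In particular, $p$ and $p'$ are at least $e^{-d^2}$. The threshold $t_*$ enters through the computation
$$
R^2(1-c^2)(1-c'^2)=\frac{t^2}2\Big(1-\frac1d\Big)\frac{1+2c}{1+c}\ge\Big(\frac t{t_*}\Big)^2\Big(1-\frac1d\Big)^2 .
$$
It gives, for large $d$,
\begin{equation}\label{e:degree}
Np\ge Npp'\ge\frac{d^{-16}}4\Big(1+\frac{30\log d}d\Big)^d\ge d^{13}.
\end{equation}

\smallskip
\emph{Step 2: good sites.} In Steps 2--4, successive vertices of a path or walk are required to be linked. Call a site $z$ \emph{good} if $V_z\ne\emptyset$ and the following two conditions hold.
\begin{enumerate}
\item[(G1)] Any two points of $V_z^*$ are joined by a path with all interior vertices in $V_z$.
\item[(G2)] If $x,x',x''\in V_z^*$ and $x$ is linked to $x'$ and $x''$, then $x'$ and $x''$ are joined by a path whose interior vertices lie in $V_z$ and are linked to $x$.
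\end{enumerate}
We allow $x'=x''$ in (G2). By \eqref{e:degree} and Lemma \ref{l:connect} in the Appendix, (G1) fails for two given points with probability at most $e^{-d^3}$.

For (G2), fix $x,x',x''$. Write each direction as $a\,\theta(x)+\sqrt{1-a^2}\,\zeta$, where $\zeta$ is a unit vector orthogonal to $\theta(x)$. Retain the points of $V_z$ with $|a-c|\le\eta/10$. They are linked to $x$, and their vectors $\zeta$ form a uniform Poisson process on $\Sph^{d-5}$ with mean $Np$. We apply \eqref{e:degree} and Lemma \ref{l:connect} to these vectors. Except with probability $e^{-d^3}$, there is a sequence from $x'$ to $x''$, through at least one retained point, along which successive vectors $\zeta$ have inner product within $\eta/10$ of $c'$.

We check that successive points of this sequence are linked. The inner product of two directions with parameters $(a_1,\zeta_1)$ and $(a_2,\zeta_2)$ equals
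$$
\psi(a_1,a_2,b)=a_1a_2+b\sqrt{(1-a_1^2)(1-a_2^2)},\qquad b=\langle\zeta_1,\zeta_2\rangle .
$$
We have $\psi(c,c,c')=c$. When each argument is within $\eta$ of $(c,c,c')$, the derivatives in $a_1$ and $a_2$ equal $1/2+O(1/d)$, and the derivative in $b$ lies in $[0,1]$. In each successive pair, at least one point is retained. Therefore
$$
|\psi-c|\le0.6\Big(\eta+\frac\eta{10}\Big)+\frac\eta{10}<\eta ,
$$
as required.

The expected number of triples in $V_z^*$ is at most $e^{4d^2}$. By the Mecke formula, a site fails to be good with probability at most
$$
q:=2e^{4d^2-d^3}+e^{-d^{13}},
$$
which tends to zero as $d\to\infty$. Whether $z$ is good depends only on $V_z^*$.

The use of (G2) is the following.
\begin{equation}\label{e:push}
\begin{gathered}
\text{If $z$ is good, every closed walk in $V_z^*$ is freely homotopic,}\\
\text{in the subcomplex of $\VR(t)$ spanned by $V_z^*$, to a closed walk in $V_z$.}
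\end{gathered}
\end{equation}
Indeed, let $x\notin V_z$ be a vertex of the walk, with neighbors $x'$ and $x''$ along it. Replace $x',x,x''$ by the path given by (G2). Each edge of that path spans a triangle with $x$, so the homotopy class is unchanged. The number of visits to points outside $V_z$ has dropped by one, and we repeat.

\smallskip
\emph{Step 3: seeds.} Let $K_z=Q_z\times\{y:\|y\|\le R+\eta\}$, which is a convex set containing $V_z$. Call $z$ a \emph{seed} if every point of $K_z$ lies within distance $t/10$ of $\PP''\cap K_z$. Sites are seeds independently of each other and of $\PP'$. The probability of being a seed is at least some $p_0>0$ that depends on $d$ but not on $L$.

If $z$ is a seed, every closed walk in $V_z$ is null-homotopic in the subcomplex spanned by $\PP_L\cap K_z$. To prove this, subdivide each edge by a point of $\PP''\cap K_z$ within $t/10$ of its midpoint. This moves the walk across triangles. After two rounds, all edges have length at most $0.4t$. Next, shrink the resulting polygon homothetically to one of its vertices, in steps that move each vertex by at most $t/10$. At each step, round the vertices to points of $\PP''\cap K_z$ within distance $t/10$. Corresponding edges of two successive polygons then have their endpoints in a set of diameter at most $0.7t$, which is a simplex. So successive polygons are homotopic, and the last one is constant.

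\smallskip
\emph{Step 4: assembling the torus.} By Lemma \ref{l:surface} in the Appendix, with high probability there is a function $F:(\Z/M\Z)^2\to\{1,\dots,\lfloor\log^2L\rfloor\}$, determined by $\PP'$, with two properties. All sites $z(w)=(w,F(w))$ are good, and $|F(w)-F(w')|\le1$ whenever $|w-w'|_\infty\le1$. Moreover, except with probability $M^2(1-p_0)^{\log^2L}$, for every $w$ there is a seed among the sites
\begin{equation}\label{e:row}
z\big(w+(j,0)\big),\qquad0\le j\le\log^2L .
\end{equation}

Subdivide $\R^2/L\Z^2$ into $M^2$ squares, with vertices indexed by $w$. Send the vertex $w$ to a point of $V_{z(w)}$. Send each edge $ww'$ to a path, given by (G1), with interior vertices in $V_{z(w)}$. The boundary of a square with corner $w$ is then sent to a closed walk in $V^*_{z(w)}$.

By \eqref{e:push}, this walk can be moved into $V_{z(w)}$, which is contained in $V^*_{z(w+(1,0))}$. Repeating the argument, we carry it along the sites \eqref{e:row} until it reaches a seed, where Step 3 contracts it. Thus the map extends over every square, and this defines $g_{12}$.

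All the vertices used for a given square lie within distance $C_d\log^2L$ of the image of that square under $\kappa_{12}$, where $C_d$ depends only on $d$. For large $L$, the maps $\iota\circ g_{12}$ and $\kappa_{12}$ are therefore uniformly closer than $L/4$. They are homotopic along shortest segments. The last assertion of the theorem follows because the coordinate $2$-tori form a basis of $H_2(\T_L;\Z)$, and $H_2(\T_L;G)=H_2(\T_L;\Z)\otimes G$. \qed

\section{Appendix}

We prove the two lemmas used for Theorem \ref{t:above}. The first says that a polynomial mean degree suffices to connect two given points on a sphere, although the graph is exponentially sparse.

\begin{lemma}\label{l:connect}
Let $d$ be large, let $m\in\{d-3,d-4\}$, and let $\sigma$ be the uniform probability measure on $\Sph^{m-1}$. Let $I\subset[0,1-1/(2d)]$ be an interval, and put $p=\sigma\{y:y_1\in I\}$. Consider a Poisson process with intensity $N\sigma$, where
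$$
p\ge e^{-d^2},\qquad Np\ge d^{13}.
$$
Fix $x,x'\in\Sph^{m-1}$. With probability at least $1-e^{-d^3}$, there is a sequence from $x$ to $x'$, whose interior is nonempty and consists of Poisson points, such that the inner products of successive points all lie in $I$.
\end{lemma}

\begin{proof}
Let $k(y,y')=p^{-1}\mathbf 1\{\langle y,y'\rangle\in I\}$, and let $K$ be the Markov operator on $L^2(\sigma)$ with this kernel. Norms in this proof are those of $L^2(\sigma)$. By the Funk--Hecke formula and Laplace's integral representation (see \cite{muller}), $K$ acts on spherical harmonics of degree $l$ as multiplication by an average, over $a\in I$, of
$$
\E\big(a+\mathrm i\sqrt{1-a^2}\,U\big)^l .
$$
Here $U$ is a coordinate of a uniform point of $\Sph^{m-2}$, so that $\E U^2=1/(m-1)$. The expression in parentheses has modulus at most one. For $l\ge1$, the expectation thus has squared modulus at most $a^2+(1-a^2)/(m-1)\le1-1/(3d)$. Consequently,
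\begin{equation}\label{e:gap}
\|Kf\|^2\le\Big(1-\frac1{3d}\Big)\|f\|^2\quad\text{whenever }\int f\,d\sigma=0 .
\end{equation}

Let $J=d^4$. Split the process into $(2J+1)d^3$ independent layers, each with mean $N'=N/((2J+1)d^3)$, and put $\varepsilon=1/(N'p)\le3d^{-6}$. Given $J$ layers $W_1,\dots,W_J$, define
$$
f_0=k(x,\cdot),\qquad f_{j+1}=\frac1{N'}\sum_{y\in W_{j+1}}f_j(y)\,k(y,\cdot),\qquad\mu_j=\int f_j\,d\sigma .
$$
If $f_J(y)>0$, then $x$ is joined to $y$ through these layers by a sequence with successive inner products in $I$.

Conditionally on $f_j$, the function $f_{j+1}$ has mean $Kf_j$. The variance formula for Poisson sums gives
$$
\E\big[\|f_{j+1}-Kf_j\|^2\,\big|\,f_j\big]=\varepsilon\|f_j\|^2,\qquad\E\big[(\mu_{j+1}-\mu_j)^2\,\big|\,f_j\big]=\varepsilon p\|f_j\|^2 .
$$
Since $\|f_0\|^2=1/p$, the first identity yields $\E\|f_j\|^2\le(1+\varepsilon)^j/p\le2/p$ for $j\le J$. The sequence $(\mu_j)$ is a martingale with $\mu_0=1$, so the second identity yields $\E(\mu_j-1)^2\le2\varepsilon J$. In particular, $\E\mu_j^2\le2$. Put $D_j=\E\|f_j-\mu_j\|^2$. By \eqref{e:gap},
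$$
D_{j+1}\le\Big(1-\frac1{3d}\Big)D_j+\varepsilon\big(D_j+\E\mu_j^2\big)\le\Big(1-\frac1{4d}\Big)D_j+2\varepsilon .
$$
Hence
$$
\E\,\sigma\{f_J=0\}\le\E\|f_J-1\|^2\le e^{d^2-d^3/4}+8d\varepsilon+2\varepsilon J ,
$$
which tends to zero as $d\to\infty$.

Carry out the same construction from $x'$ with $J$ further layers. For large $d$, with probability at least $9/10$, the two final functions are both positive on a set of measure at least $1/2$. One more layer meets this set with probability at least $1-e^{-N'/2}$, and any point in the intersection completes the required sequence. So $2J+1$ layers succeed with probability at least $1-1/e$. We have $d^3$ independent attempts, and the lemma follows.
\end{proof}

The second lemma adapts the argument of \cite{DDGHS} to our dependent and periodic setting.

\begin{lemma}\label{l:surface}
For large $d$, with high probability there is a function $F:(\Z/M\Z)^2\to\{1,\dots,\lfloor\log^2L\rfloor\}$, determined by $\PP'$, such that every site $(w,F(w))$ is good and $|F(w)-F(w')|\le1$ whenever $|w-w'|_\infty\le1$.
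\end{lemma}

\begin{proof}
Call $(w,h)\in(\Z/M\Z)^2\times\Z$ \emph{blocked} if $1\le h\le M/2$ and the corresponding site is not good. Consider paths that start at height $0$ and take steps of two kinds. An up step goes from $(w,h)$ to $(w,h+1)$, and is allowed only if the latter is blocked. A down step goes from $(w,h)$ to any $(w',h-1)$ with $|w'-w|_\infty\le1$. Let $F(w)-1$ be the largest height $h$ such that some path reaches $(w,h)$. Then $F\ge1$, and $(w,F(w))$ is not blocked. The down steps give the Lipschitz condition.

It remains to bound $F$. If $(w,h)$ is reached, with $h\ge1$, then it is reached by a self-avoiding path. Such a path has $j$ down steps and $j+h$ up steps for some $j\ge0$. Tracing it backwards, we see that there are at most $10^{2j+h}$ possibilities. The path visits $j+h$ distinct blocked sites. At least $(j+h)/125$ of them are at mutual $\ell_\infty$-distance three or more, and the states of such sites are independent. For large $d$, the probability that $(w,h)$ is reached is therefore at most
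$$
\sum_{j\ge0}\big(100\,q^{1/125}\big)^{j+h}\le2^{1-h}.
$$
A union bound over the $M^2$ values of $w$ shows that $\max F\le\log^2L$ with high probability. On this event $F\le M/2$, so the unblocked sites $(w,F(w))$ are good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A}, 21, 1988.

\bibitem{babson} E.~Babson. Fundamental groups of random clique complexes. arXiv:1207.5028.

\bibitem{BHK} E.~Babson, C.~Hoffman, and M.~Kahle. The fundamental group of random 2-complexes. \emph{J. Amer. Math. Soc.}, 24, 2011.

\bibitem{BS20} O.~Bobrowski and P.~Skraba. Homological percolation and the Euler characteristic. \emph{Phys. Rev. E}, 101, 2020.

\bibitem{BS22} O.~Bobrowski and P.~Skraba. Homological percolation: the formation of giant $k$-cycles. \emph{Int. Math. Res. Not.}, 2022. arXiv:2005.14011.

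\bibitem{BHRW} G.~Bonnet, C.~Hirsch, D.~Rosen, and D.~Willhalm. Limit theory of sparse random geometric graphs in high dimensions. arXiv:2212.12268.

\bibitem{CM} P.~Charbonneau and M.~Michelen. On the critical value of void percolation in high dimensions. arXiv:2611.07196.

\bibitem{CFH} A.~Costa, M.~Farber, and D.~Horak. Fundamental groups of clique complexes of random graphs. arXiv:1312.1208.

\bibitem{DDGHS} N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd, and M.~Scheutzow. Lipschitz percolation. \emph{Electron. Commun. Probab.}, 15, 2010.

\bibitem{DKS} P.~Duncan, M.~Kahle, and B.~Schweinhart. Homological percolation on a torus: plaquettes and permutohedra. arXiv:2011.11903.

\bibitem{gorski} C.~Gorski. Detection of first homology via random geometric graphs in the thermodynamic regime. arXiv:2608.25065.

\bibitem{HST} Y.~Hiraoka, T.~Shirai, and K.~D. Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.}, 28, 2018.

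\bibitem{kahle09} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.}, 309, 2009.

\bibitem{kahle14} M.~Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.}, 179, 2014.

\bibitem{KBS} S.~Kanazawa, O.~Bobrowski, and P.~Skraba. Sharp phase transition for the formation of infinite tubes. arXiv:2605.14910.

\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LMSY} S.~Liu, S.~Mohanty, T.~Schramm, and E.~Yang. Local and global expansion in random geometric graphs. In \emph{Proceedings of STOC}, 2023.

\bibitem{muller} C.~M\"uller. \emph{Spherical Harmonics}. Lecture Notes in Mathematics 17, Springer, 1966.

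\bibitem{owada} T.~Owada. Convergence of persistence diagram in the sparse regime. arXiv:2103.12943.

\bibitem{penrose} M.~D. Penrose. Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.}, 6:528--544, 1996.

\bibitem{SS} B.~Schweinhart and M.~Shuman. Voronoi percolation: topological stability and giant cycles. arXiv:2601.00793.

\end{thebibliography}

\end{document}
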